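\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Can junction annihilation make a penta-quark narrow}\\[12mm]
{\bf Abstract}
\end{center}

We show that the $(b/a)^5$ suppression of junction annihilation, proposed to give low-lying non-strange penta-quarks widths of a few MeV, is absent in the three-body flux tube model. Here $b$ is the radius of a tube and $a$ its length. For the parameters of that proposal the junctions of the lowest state touch with a probability above $0.09$ rather than $0.004$, and above $0.01$ even for $b=0$. The same model does contain penta-quarks of high spin whose lifetime against junction annihilation grows faster than every power of $a/b$. This holds for all masses and any annihilation strength, because zero-point motion keeps the junctions apart.

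\vspace{10mm}

Whether a multi-quark hadron can be narrow is an old question. Such a state contains all the quarks of its decay products, and nothing obvious delays its decay. Flux tubes offer a possible obstacle \cite{RV}. A connected penta-quark has two junctions $J$ and an anti-junction $\bar J$, a picture supported by the static lattice potential \cite{Okiharu}. A baryon and a meson have only one junction between them, so a $J\bar J$ pair must annihilate in the decay.

After the first reports of the $\Theta^+(1540)$, Gothe and Nussinov \cite{GN} proposed non-strange partners $\bar q(ud)(ud)$ of the Jaffe--Wilczek type \cite{JW}, as light as $1200$ MeV and a few MeV wide. They treated the junctions as scalar di-quarks of mass $M=650$ MeV, with a light quark mass $m=350$ MeV and a tension $\sigma=0.15$ GeV$^2$. Annihilation was allowed only within a distance $b$. For a $p$-wave tetra-quark of size $a\approx0.7$ fm this contact has probability $P\approx(b/a)^5$, and they estimated $\Gamma<P\cdot300$ MeV. For the penta-quark they doubled the result. At $b=0.2$ fm this gives $P\approx0.004$ and $\Gamma<1.2$ MeV.

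Experiment has not been favorable. A $\pi N$ partial wave analysis found no additional elastic resonance wider than $50$ keV below $1300$ MeV \cite{Azimov}, and later searches did not confirm the $\Theta^+$ \cite{E19}. The mechanism, which would matter for any multi-quark state, is a separate issue. Casher and Nussinov \cite{CN} kept the factor $(b/a)^5$ and argued for a further color suppression. Others invoked intermediate states with a string loop or a gluonic excitation \cite{Bando,Suganuma}. The three-body problem of two di-quarks and an anti-quark was solved for the masses \cite{Narod}. Richard \cite{Richard} found numerically a bound $s$-wave penta-quark, but it is held by meson--baryon rearrangement, not by the connected network. For rotating Y-shaped strings, Sharov \cite{Sharov} and 't~Hooft \cite{tHooft} found that classically one arm collapses, which in a penta-quark would allow $\bar J$ to reach $J$. To our knowledge the contact probability has not been bounded in the three-body problem, nor have long-lived states of the connected network been shown to exist. We do both here.

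The model is that of \cite{Narod} with the confining force alone. The di-quarks, which carry the junctions, are at ${\bf r}_1,{\bf r}_2$ and the anti-quark is at ${\bf r}_3$. The anti-junction sits where the total length $Y=\ell_1+\ell_2+\ell_3$ of the three tubes is least. With
\begin{equation}
{\bf x}=\tfrac{\sqrt3}{2}({\bf r}_1-{\bf r}_2),\quad
{\bf y}={\bf r}_3-\tfrac12({\bf r}_1+{\bf r}_2),\quad
\frac1\mu=\frac2M+\frac1m,\quad p=1-q=\frac{3\mu}{2M},
\end{equation}
the Hamiltonian is
\begin{equation}\label{H}
H=-\frac1{2\mu}\left(p\,\Delta_x+q\,\Delta_y\right)+\sigma Y .
\end{equation}
The di-quarks are identical bosons in an antisymmetric color state, so all states are odd in ${\bf x}$. Let $\chi_b$ equal $1$ in the contact region $\min(\ell_1,\ell_2)\le b$ and $0$ elsewhere, and put $P(b)=\langle\chi_b\rangle$. Let $E_0$ be the lowest level with orbital angular momentum $L=1$ and odd orbital parity. This is the state of \cite{GN,JW}. Our first result is the following.

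{\em (I) For all masses, every eigenstate of $H$ has $P(0)>0$. For the above values of $M,m,\sigma$, every state with $\langle H\rangle\le E_0+\delta$, $\delta\ge0$, satisfies}
\begin{align}
P(b)&>\max\left(0.093-\frac{\delta}{710\ {\rm MeV}},\ 0.036-\frac{\delta}{4000\ {\rm MeV}}\right)\quad\text{for } b\ge0.2\ {\rm fm},\label{I1}\\
P(0)&>0.01-\frac{\delta}{2300\ {\rm MeV}} .\label{I2}
\end{align}

Thus $P$ is not suppressed by any power of $b$. For the lowest state at $b=0.2$ fm the product $P\cdot300$ MeV exceeds $27$ MeV. The result also constrains widths directly. Suppose that junctions in contact annihilate at a rate $\gamma$, so that resonances are eigenvalues $E-i\Gamma/2$ of $H-i\gamma\chi_b/2$. The normalized eigenfunction obeys $E=\langle H\rangle$ and $\Gamma=\gamma P(b)$ exactly. Hence (\ref{I1}) bounds $\Gamma/\gamma$ from below to all orders in $\gamma$. For $\gamma=300$ MeV there is no resonance with $\Gamma\le3$ MeV below $E_0+100$ MeV.

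Our second result is that long lifetimes do occur at high spin. Since such states move fast, we prove it also for the relativistic Hamiltonian $H=\sum_j({\bf p}_j^2+m_j^2)^{1/2}+\sigma Y$ in the rest frame, with $m_j=M,M,m$.

{\em (II) Fix any $M,m,\sigma,b>0$ and any $n$. For either Hamiltonian and all large $L$ there is a normalized smooth state $\Psi_L$ of orbital angular momentum $L$, with compact support outside the contact region, such that}
\begin{equation}\label{II}
\|(H-E_L)\Psi_L\|\le C_nL^{-n},
\end{equation}
{\em with $C_n$ independent of $L$. The non-relativistic and relativistic energies are}
\begin{align}
E_L&=\left(\frac{\sigma^2}{\mu L}\right)^{1/3}\left[\frac{3L}2+1+\frac{\sqrt3}2+\frac1{\sqrt{6pqL}}+O(L^{-1})\right],\label{ENR}\\
E_L&=\left(\frac{3\sigma}{L}\right)^{1/2}\left[2L+1+\frac1{\sqrt2}+\frac{2M^2+m^2}{2\sigma}+\frac1{\sqrt{3L}}+O(L^{-1})\right].\label{ER}
\end{align}

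This bounds the decay without any model of the annihilation. Let $\hat H$ be any self-adjoint Hamiltonian on a larger space that includes the decay channels. Assume only that $\hat H\Psi=H\Psi$ for smooth $\Psi$ with compact support outside the contact region. Integrating the Schr\"odinger equation over a time $T$ gives $\|(e^{-i\hat HT}-e^{-iE_LT})\Psi_L\|\le TC_nL^{-n}$, and so
\begin{equation}
|\langle\Psi_L|e^{-i\hat HT}|\Psi_L\rangle|^2\ge1-(TC_nL^{-n})^2 .
\end{equation}
The $J\bar J$ distance $a$ in these states grows as $L^{2/3}$ or $L^{1/2}$. The lifetime therefore outgrows every power of $a/b$.

Both proofs rest on Torricelli's construction, reviewed in \cite{ARR}. Let $x=|{\bf x}|$, let $t$ be the component of ${\bf y}$ along ${\bf x}$, and let $h$ be the length of its transverse part. In the plane of the triangle the di-quarks are at $(\pm x/\sqrt3,0)$ and the anti-quark is at $(t,h)$. The point $O=(0,-x)$ forms an equilateral triangle with the di-quarks. Then
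\begin{equation}\label{N}
Y\ge N\equiv\sqrt{t^2+(x+h)^2}=\sqrt{{\bf x}^2+{\bf y}^2+2|{\bf x}\times{\bf y}|},
\end{equation}
with equality if no angle of the physical triangle exceeds $120^\circ$. In that case $\bar J$ is the second point $O'$ where the line from $O$ to ${\bf r}_3$ meets the circle through $O,{\bf r}_1,{\bf r}_2$. Otherwise $\bar J$ sits on the obtuse vertex.

This is where the analogy with the tetra-quark fails. The anti-junction coincides with a junction on an open set of configurations. An eigenfunction of a Schr\"odinger operator with a locally bounded potential cannot vanish on an open set \cite{RS}. Hence $P(0)>0$ in every eigenstate.

For the numbers in (I) we need a simple sufficient condition for contact. It is
\begin{equation}\label{contact}
|t|\ge d\equiv\frac{x+h}{\sqrt3}\left(1-\frac{x_b}{x}\right),\qquad x_b=\frac{3b}2 .
\end{equation}
To check this, take $t\ge0$ and suppose there is no contact, so that the angles at the di-quarks are below $120^\circ$. Put $\tan\varphi=t/(x+h)$; then $0\le\varphi<30^\circ$. The circle has diameter $4x/3$, which gives
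\begin{equation}
|O'-{\bf r}_1|=\frac{4x}3\sin(30^\circ-\varphi)=\frac{2x}{3N}\,(x+h-\sqrt3\,t).
\end{equation}
If $\bar J=O'$, this is $\ell_1$. Otherwise $\bar J={\bf r}_3$ lies between $O'$ and the point $O''$ where $OO'$ crosses the side ${\bf r}_1{\bf r}_2$. The triangle ${\bf r}_1O'O''$ has the angle $60^\circ$ at $O'$ and $90^\circ-\varphi>60^\circ$ at $O''$, so $\ell_1\le|O'-{\bf r}_1|$. In both cases $\ell_1>b$ and $N\ge x+h$ imply $t<d$, as claimed.

We next bound $E_0$ from above. We use the length unit $(3/4M\sigma)^{1/3}=0.3895$ fm and the corresponding energy unit $296.1$ MeV. Then $H=-\Delta_x-\kappa\Delta_y+Y$ with $\kappa=q/p=11/7$, and $b\ge0.2$ fm implies $x_b>0.77$. Introduce the usual size and shape variables \cite{DSS}
\[
\varrho^2={\bf x}^2+{\bf y}^2=\tfrac12\textstyle\sum_{i<j}r_{ij}^2,\qquad \nu=2|{\bf x}\times{\bf y}|/\varrho^2 ,
\]
for which $N^2=\varrho^2(1+\nu)$.

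Consider a triangle in which two sides $r,r'$ enclose an angle $\vartheta\ge120^\circ$, and put $U_\pm=rr'(2\pm\cos\vartheta)/\varrho^2$. From $\varrho^2=r^2+r'^2-rr'\cos\vartheta$ we find
\[
Y^2=\varrho^2(1+U_+),\qquad \tfrac53U_+\le U_-\le1,\qquad \nu^2=\tfrac3{16}(3U_+-U_-)(3U_--U_+).
\]
The last expression decreases with $U_-$ in this range. Setting $U_-=1$ gives $16(1-\nu^2)\le(5-3U_+)^2$. Also $\nu\le U_+\le3/5$ by (\ref{N}). Every triangle therefore satisfies
\begin{equation}\label{Yup}
\frac{Y^2}{\varrho^2}\le
\begin{cases}1+\nu,&\nu>3/5,\\[1mm] \frac83-\frac43\sqrt{1-\nu^2},&\nu\le3/5,\end{cases}
\end{equation}
since the second expression is never smaller than $1+\nu$.

On a sphere of fixed $\varrho$ the point $({\bf x}^2-{\bf y}^2,\,2{\bf x}\cdot{\bf y})/\varrho^2$ is uniformly distributed over the unit disk. Its squared radius is $1-\nu^2$, so $\nu$ has the density $2\nu$. The right side of (\ref{Yup}) then has the average $5/3+1/45=76/45$. Now take the $p$-wave trial function $x_3e^{-\varrho^2/2}$. The weight $x_3^2$ leaves this average unchanged, because $\nu$ is invariant under rotations and under ${\bf x}\leftrightarrow{\bf y}$. The kinetic energy is $5/2+3\kappa/2=34/7$ and $\langle\varrho\rangle=35\sqrt\pi/32$. The Schwarz inequality on the sphere gives $\langle Y\rangle^2\le(76/45)\langle\varrho\rangle^2$. Optimizing the overall scale we obtain
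\begin{equation}\label{upper}
E_0\le3\left[\frac14\cdot\frac{34}7\cdot\frac{76}{45}\cdot\frac{1225\pi}{1024}\right]^{1/3}<5.926 .
\end{equation}

To complete (I) we bound $H+\lambda\chi_b$ from below. The idea is that avoiding contact confines $t$ to the interval $|t|<d$, which costs more kinetic energy than (\ref{upper}) allows. Two elementary bounds are needed.

The first is for the ground state energy $e_D$ of $-\Delta+r$ in $D$ dimensions:
\begin{equation}\label{eD}
e_1>1.0187,\qquad e_2>1.734,\qquad e_5>3.358 .
\end{equation}
Here $-e_1$ is the first zero of ${\rm Ai}'$, and $e_5$ is also the lowest $p$-wave level in three dimensions. For $D=2,5$ we use the standard local energy bound $e_D\ge\inf(r+\nabla\cdot{\bf G}-{\bf G}^2)$, which follows from $\|(\nabla+{\bf G})\psi\|^2\ge0$. With ${\bf G}=c_1z\,{\bf r}$ and $z=(1+c_2r)^{-1/2}$, the function to be minimized on $0<z\le1$ is
\[
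\frac{z^{-2}-1}{c_2}-\frac{c_1^2}{c_2^2}\,(z^{-1}-z)^2+c_1\left[(D-\tfrac12)z+\tfrac12z^3\right].
\]
For $D=2$ take $c_1=0.868$, $c_2=0.775$. The function is convex, with minimum $1.7349$ near $z=0.90$. For $D=5$ take $c_1=0.672$, $c_2=0.48$. By Descartes' rule the derivative has at most three positive zeros, and they lie in $(0.64,0.65)$, $(0.8,1)$ and $(1,\infty)$. The value at the first is $3.3583$ and the value at $z=1$ is $3.36$. This proves (\ref{eD}).

The second bound is for a square well of half-width $d\ge0$. For $1\le\xi_0<\pi/2$ define
\[
u(\xi)=\frac1{2\cos^2\xi\,\sin\xi}+\frac{\xi}{2\cos^3\xi},\qquad B=\frac1{u(\xi_0)},\qquad A=\cos^2\xi_0+\frac{B\xi_0}{\cos\xi_0}.
\]
If $A\le1$, then
\begin{equation}\label{well}
-\partial_t^2+k^2\,{\bf 1}_{|t|\ge d}\ \ge\ k^2(A-Bkd).
\end{equation}
Indeed, the ground state energy is $k^2\cos^2\xi$ with $kd=\xi/\cos\xi$. The function $\cos^2\xi+B\xi/\cos\xi$ has the derivative $(Bu-1)\sin2\xi$, and $u$ is convex and increasing at $\xi_0$. The function therefore rises from $1$ at $\xi=0$, falls to $A$ at $\xi_0$, and rises afterwards. It is never below $A$, which is (\ref{well}).

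Now choose $s,c>0$ with $s^2+c^2=1$, so that $Y\ge s|t|+c(x+h)$ by (\ref{N}). At fixed ${\bf x}$ we divide the kinetic energy as
\[
-\kappa\Delta_y=-\frac{\lambda}{k^2}\partial_t^2-\kappa'\partial_t^2-\kappa\Delta_\perp,\qquad \kappa'=\kappa-\frac{\lambda}{k^2}>0 .
\]
Let $x>x_b$ and put $v=\lambda Bk/\sqrt3$. By (\ref{contact}) and (\ref{well}), the first term together with $\lambda\chi_b$ is at least $\lambda A-v(x+h)(1-x_b/x)$. The second together with $s|t|$ is at least $e_1(\kappa's^2)^{1/3}$. The third together with all terms proportional to $h$ is at least
\[
F(x)=e_2\,\kappa^{1/3}\,(c-v+vx_b/x)^{2/3}.
\]
For $v<c$ the function $\log F$ is convex, so $F$ lies above its tangent at any $x_0>x_b$. Adding the pieces, and writing $g=c-v+F'(x_0)$, we get
\begin{equation}\label{fiber}
-\kappa\Delta_y+Y+\lambda\chi_b\ \ge\ \lambda A+e_1(\kappa's^2)^{1/3}+vx_b+F(x_0)-x_0F'(x_0)+gx .
\end{equation}
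For $x\le x_b$ we have $\chi_b=1$, and the left side is at least $\lambda+e_1(\kappa's^2)^{1/3}+F(x_b)+cx$. Since $F(x_b)\ge F(x_0)$ and $c\ge g$, (\ref{fiber}) holds there too, provided that $\lambda(1-A)\ge vx_b-x_0F'(x_0)$.

A function that is odd in ${\bf x}$ contains no $s$-wave in ${\bf x}$. Hence $-\Delta_x+gx\ge e_5g^{2/3}$ for $g>0$, and
\begin{equation}\label{lower}
H+\lambda\chi_b\ \ge\ \lambda A+e_1(\kappa's^2)^{1/3}+vx_b+\left[F(x_0)-x_0F'(x_0)\right]+e_5g^{2/3}.
\end{equation}
Table~\ref{tab} gives three choices of parameters that meet all the stated conditions. Combining them with (\ref{upper}), using the fact that $\chi_b$ increases with $b$, and restoring units gives (\ref{I1}) and (\ref{I2}). For example, $(6.15-5.926)/2.4>0.093$. This proves (I).

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
$x_b$ & $0.77$ & $0.77$ & $0$\\
$\lambda$ & $2.4$ & $13.8$ & $7.8$\\
$k,\ \xi_0$ & $4/3,\ \pi/3$ & $3,\ 1.32$ & $2.4,\ 1.32$\\
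$s,\ x_0$ & $0.18,\ 2.6$ & $0.1,\ 2.9$ & $0.18,\ $any\\ \hline
$v$ & $0.28431$ & $0.46359$ & $0.20963$\\
$g$ & $0.65214$ & $0.46569$ & $0.77404$\\ \hline
$\lambda A$ & $1.3735$ & $2.2735$ & $1.2850$\\
$e_1(\kappa's^2)^{1/3}$ & $0.1964$ & $0.0738$ & $0.1952$\\
$vx_b$ & $0.2189$ & $0.3569$ & $0$\\
$F(x_0)-x_0F'(x_0)$ & $1.8361$ & $1.7102$ & $1.6995$\\
$e_5g^{2/3}$ & $2.5252$ & $2.0174$ & $2.8308$\\ \hline
$H+\lambda\chi_b\ge$ & $6.15$ & $6.43$ & $6.01$
\end{tabular}
\caption{The five terms of (\ref{lower}), rounded down, with the lower bounds (\ref{eD}) used in place of $e_D$ throughout.}
\label{tab}
\end{table}

We turn to (II), beginning with the Hamiltonian (\ref{H}). Introduce $r,\theta$, a complex $W=W_1+iW_2$ and a real two-vector $Z$ by
\begin{equation}\label{coord}
\begin{aligned}
x_1+ix_2&=e^{i\theta}(pr+\sqrt{pq}\,W),& x_3&=\sqrt p\,Z_1,\\
y_1+iy_2&=ie^{i\theta}(qr-\sqrt{pq}\,W),& y_3&=\sqrt q\,Z_2 .
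\end{aligned}
\end{equation}
Then $p\Delta_x+q\Delta_y$ is the ordinary Laplacian in the variables $re^{i\theta}$, $We^{i\theta}$ and $Z$. A state with $L_z=L$ has the form $r^{-1/2}e^{iL\theta}\phi(r,W,Z)$. On $\phi$ the kinetic energy acts as
\begin{equation}\label{kin}
\frac1{2\mu}\left[-\partial_r^2+\frac{(L-\Lambda)^2-1/4}{r^2}-\Delta_W-\Delta_Z\right],
\end{equation}
where $\Lambda$ is the angular momentum in the $W$ plane.

At $W=Z=0$ the arms have the lengths $\ell_1=\ell_2=2pr/3$ and $\ell_3=(q-p/3)r$, all positive. Nearby, $Y=N$ is smooth. By (\ref{N}), $N$ is the trace of the square root of the Gram matrix of ${\bf x},{\bf y}$. With ${\sf D}={\rm diag}(\sqrt p,\sqrt q)$, this matrix is ${\sf S}^2+{\sf D}ZZ^T{\sf D}$, where
\[
{\sf S}={\sf D}\,[r+{\sf Q}(W)]\,{\sf D},\qquad
{\sf Q}(W)=\begin{pmatrix}\sqrt{q/p}\,W_1&W_2\\ W_2&-\sqrt{p/q}\,W_1\end{pmatrix}.
\]
Since ${\rm tr}\,{\sf S}=r$, expansion of the square root gives
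\begin{equation}\label{pot}
Y=r+\tfrac12Z^T[r+{\sf Q}(W)]^{-1}Z+O(Z^4/r^3).
\end{equation}
For planar motion the potential does not depend on $W$, whatever the masses. Classically $We^{i\theta}$ drifts freely until an arm collapses, much as in \cite{Sharov,tHooft}. The frequencies of the motion out of the plane do depend on $W$, however. It is known that zero-point energy can confine a flat direction \cite{Simon}, and we show that it does so here.

Put $R=(L^2/\mu\sigma)^{1/3}$, $\Omega=\sigma R/L$ and $\epsilon=L^{-1/4}$, and rescale
\begin{equation}\label{scale}
r=R(1+\epsilon^2\rho),\qquad W=\epsilon Rw,\qquad Z=\epsilon^2R\eta .
\end{equation}
Equations (\ref{kin}) and (\ref{pot}) then give
\begin{equation}\label{series}
H/\Omega={\cal E}_0+{\cal H}_0+\epsilon{\cal H}_1+\epsilon^2{\cal H}_2+\cdots,
\end{equation}
where every ${\cal H}_k$ is a differential operator with polynomial coefficients and
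\begin{equation}\label{H012}
\begin{aligned}
{\cal H}_0&=\omega n_\rho+n_\eta-\Lambda,\qquad {\cal H}_1=-\tfrac12\eta^T{\sf Q}(w)\eta,\\
{\cal H}_2&=-\tfrac f2\Delta_w+\tfrac12|{\sf Q}(w)\eta|^2+(\text{terms odd under }\rho\to-\rho).
\end{aligned}
\end{equation}
Here $\omega=\sqrt3$, $f=1$ and ${\cal E}_0=3L/2+1+\omega/2$. The operator $n_\rho$ counts the quanta of the $\rho$ oscillator of frequency $\omega$. The operator $n_\eta=a_1^\dagger a_1+a_2^\dagger a_2$ counts those of $\eta$, with $a_j=(\eta_j+\partial_{\eta_j})/\sqrt2$.

Let $\Pi$ project on the kernel of ${\cal H}_0$. As $\omega$ is irrational, the kernel consists of the states with $n_\rho=0$ and $\Lambda=n_\eta$. To treat this infinite degeneracy define
\[
\alpha=\sqrt q\,a_1+i\sqrt p\,a_2,\qquad \beta=\sqrt q\,a_1-i\sqrt p\,a_2,\qquad
\zeta=\sqrt q\,\eta_1+i\sqrt p\,\eta_2=\frac{\alpha+\beta^\dagger}{\sqrt2}.
\]
They obey $[\alpha,\alpha^\dagger]=[\beta,\beta^\dagger]=1$ and $[\alpha,\beta^\dagger]=q-p$. In terms of $\zeta$,
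\[
{\cal H}_1=-\frac{\bar w\zeta^2+w\bar\zeta^2}{4\sqrt{pq}},\qquad
|{\sf Q}\eta|^2=\frac{2|w|^2|\zeta|^2+(q-p)(\bar w^2\zeta^2+w^2\bar\zeta^2)}{4pq}.
\]
Multiplication by $\bar w$ raises ${\cal H}_0$ by one unit. Thus ${\cal H}_1=V_1+V_3+V_1^\dagger+V_3^\dagger$, where
\[
V_1=-\frac{\bar w\,(2\beta^\dagger\alpha+q-p)+w\,\alpha^{\dagger2}}{8\sqrt{pq}},\qquad
V_3=-\frac{\bar w\,\beta^{\dagger2}}{8\sqrt{pq}}
\]
raise ${\cal H}_0$ by one and three units. It follows that $\Pi{\cal H}_1\Pi=0$, and that the second order Hamiltonian on the kernel is
\[
{\cal K}=\Pi({\cal H}_2-{\cal H}_1{\cal H}_0^{-1}{\cal H}_1)\Pi
=\Pi\left({\cal H}_2+[V_1,V_1^\dagger]+\tfrac13[V_3,V_3^\dagger]\right)\Pi .
\]
Write $n_\alpha=\alpha^\dagger\alpha$, $n_\beta=\beta^\dagger\beta$ and $X=(q-p)(\bar w^2\alpha^2+w^2\alpha^{\dagger2})$. Between states of the kernel we have
\begin{align*}
64pq\cdot\tfrac12|{\sf Q}\eta|^2&=|w|^2(8n_\alpha+8n_\beta+8)+4X,\\
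64pq\,[V_1,V_1^\dagger]&=|w|^2(4n_\beta-8n_\alpha-2)-4X,\\
64pq\,[V_3,V_3^\dagger]&=-|w|^2(4n_\beta+2).
\end{align*}
The terms in $X$ and $n_\alpha$ cancel, and those odd in $\rho$ drop out. What remains is
\begin{equation}\label{K}
{\cal K}=-\frac f2\Delta_w+\frac{|w|^2}{6pq}\left(n_\beta+\frac12\right).
\end{equation}
The flat direction is confined for all masses. The eigenvalues of ${\cal K}$ are $[f(2n_\beta+1)/6pq]^{1/2}(2j+n_\eta+1)$, with $j=0,1,\dots$ and $0\le n_\beta\le n_\eta$. The lowest is ${\cal E}_2=(f/6pq)^{1/2}$. It is simple, and its eigenfunction $\phi_0$ is a Gaussian with $n_\eta=0$.

We now continue to all orders, as is done for approximate eigenfunctions near stable orbits \cite{Ralston}. Let ${\cal F}$ be the space of finite sums of products of an oscillator state in $\rho,\eta$ and a Schwartz function of $w$ with definite $\Lambda$. The ${\cal H}_k$ and $\Pi$ map ${\cal F}$ into itself. So does ${\cal H}_0^{-1}(1-\Pi)$, because the sums are finite. So does $({\cal K}-{\cal E}_2)^{-1}$ on the part of the kernel orthogonal to $\phi_0$, because oscillator resolvents preserve Schwartz functions.

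With ${\cal E}_1=0$, the eigenvalue equation for $\sum\epsilon^k\phi_k$ reads at order $k$
\[
{\cal H}_0\phi_k+\sum_{j=1}^k({\cal H}_j-{\cal E}_j)\phi_{k-j}=0 .
\]
Its $(1-\Pi)$ part fixes $(1-\Pi)\phi_k$ in terms of lower orders. For $k\ge1$, the $\Pi$ part of the equation at order $k+2$ then takes the form
\[
({\cal K}-{\cal E}_2)\,\Pi\phi_k={\cal E}_{k+2}\,\phi_0+(\text{a known element of }\Pi{\cal F}).
\]
We choose ${\cal E}_{k+2}$ to make the right side orthogonal to $\phi_0$, and solve for $\Pi\phi_k$. This gives $\phi_k\in{\cal F}$ for every $k$. Since ${\cal H}_k$ has the parity $(-1)^k$ under $w\to-w$, we get ${\cal E}_3=0$.

Truncate the series at order $k$ and multiply it by a fixed smooth cutoff in the variables $(\epsilon^2\rho,\epsilon w,\epsilon^2\eta)$, equal to $1$ near the origin. If its support is small enough, all three arms exceed a fixed fraction of $R$ there. For large $L$ the support then avoids the contact region.

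On this support Taylor's theorem bounds the coefficients of the remainder of (\ref{series}) by $\epsilon^{k+1}$ times a polynomial in $\rho,w,\eta$. The cutoff differs from $1$ only where one of these variables is at least of order $1/\epsilon$. On Schwartz functions its effect is therefore smaller than any power of $\epsilon$. After normalization we have a state with $\|(H-E)\Psi\|=O(\Omega\epsilon^{k+1})$, where $E=\Omega\sum_{j\le k}\epsilon^j{\cal E}_j$. We may take $E$ real, since dropping an imaginary part cannot increase this norm. For large enough $k$ this gives (\ref{II}) and (\ref{ENR}).

It remains to impose the symmetries. On the support $({\bf x}\times{\bf y})_3>0$, and ${\bf x}\to-{\bf x}$ reverses this sign. Antisymmetrizing thus combines two functions with disjoint supports and preserves the estimate. Next, (\ref{coord}) and (\ref{scale}) give for the raising operator of the total orbital angular momentum
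\[
L_+=-e^{i\theta}\sqrt{2L}\,\left[\sqrt p\,a_1+i\sqrt q\,a_2+O(\epsilon)\right].
\]
The leading term commutes with $n_\beta$, which is a check on (\ref{K}). It also annihilates $\phi_0$, so $\|L_+\Psi\|^2=O(L\epsilon^2)$. A normalized state with $L_z=L$ and total angular momentum above $L$ has $\|L_+\Psi\|^2\ge2(L+1)$. Such components therefore have weight $O(\epsilon^2)$, and we project them out. The projector is a weighted average over rotations. It commutes with $H$ and keeps the support outside the contact region. This proves (II) for the Hamiltonian (\ref{H}).

For relativistic kinematics only the constants change. Use (\ref{coord}) and (\ref{scale}) with $p=q=1/2$, $R=(3L/\sigma)^{1/2}$ and $\Omega=\sigma R/L$. In complex notation the in-plane momentum of particle $j$ is $o_j\pi_r+\bar o_j\pi_W$. Here $\pi_r,\pi_W$ are conjugate to $re^{i\theta},We^{i\theta}$, and $o_j=e^{-i\pi/6},e^{-5i\pi/6},i$ are three unit vectors at $120^\circ$. The kinetic energy divided by $\Omega$ is $(L/3)\sum_j\sqrt{1+z_j}$, where $1+z_j=(R/L)^2({\bf p}_j^2+m_j^2)$. Explicitly,
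\begin{align*}
z_j={}&\frac{(1-\epsilon^4\Lambda)^2-\epsilon^8/4}{(1+\epsilon^2\rho)^2}-1+\epsilon^3I_j\\
&+\epsilon^4\left[\frac{3m_j^2}\sigma-\partial_\rho^2-2(o_j\cdot\nabla_\eta)^2\right]-\epsilon^6\Delta_w .
\end{align*}
The terms $I_j$ come from the product of $\pi_r$ and $\pi_W$. They satisfy $\sum_jI_j=0$ exactly, because $\sum_jo_j^2=0$. To leading order they are $-2i$ times the derivatives in $w$ along three directions at $120^\circ$, so that $\frac13\sum_jI_j^2=-2\Delta_w+O(\epsilon^2)$.

For all $z\ge-1$, the function $\sqrt{1+z}$ differs from its Taylor polynomial of degree $l$ by at most a constant times $|z|^{l+1}$. On our cut-off functions $\|z_j^{l+1}\Psi\|=O(\epsilon^{2l+2})$. By the spectral theorem we may thus expand the square roots to any required accuracy. The result is again (\ref{series}) and (\ref{H012}), now with
\[
\omega=\sqrt2,\qquad f=\frac12,\qquad {\cal E}_0=2L+1+\frac\omega2+\frac{2M^2+m^2}{2\sigma}.
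\]
Since $\omega$ is irrational and $f>0$, the rest of the argument applies unchanged. It gives (\ref{ER}) and completes the proof of (II).

Both results are statements about a model with point-like di-quarks and straight tubes that have no inertia and do not break. In QCD a long tube also decays by quark pair creation, which (II) does not address. Moreover (II) is asymptotic and sets in slowly. For the relativistic $\phi_0$ the relative spread of an arm length is $(3/L)^{1/4}$ at leading order, which is small only for spins far beyond those observed. We have not re-examined the mass estimate of \cite{GN}. For the low-lying state considered there, (I) shows that at $b=0.2$ fm the separation of the junctions reduces the contact probability by less than a factor of $11$, where a factor of $250$ had been expected. Any further suppression of its width has to come from the annihilation amplitude itself, as was suggested in \cite{CN,Bando,Suganuma}, or from phase space.

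\renewcommand{\refname}{}
\end{document}
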